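\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Jac}{Jac}

\title{A short proof of the fewnomial bound for real solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Bates, Bihan, and Sottile proved that $n$ real polynomials in $n$ variables with
 $n{+}k{+}1$ monomials, whose exponents affinely span a sublattice of odd index,
 have fewer than $\frac{e^4+3}{4}2^{\binom{k}{2}}n^k$ non-degenerate common zeroes
 in $(\R^\times)^n$.
 We derive the smaller bound
\[
   \prod_{i=0}^{k-1}\bigl(2^i(n-1)+n+3\bigr)
\]
 from B\'ezout's inequality by one short induction, with no general position
 assumption and no compactification.
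\end{abstract}
\maketitle

%
\section*{Introduction}
%
Khovanskii~\cite{Kh80} showed that the number of non-degenerate positive solutions to
$n$ polynomial equations in $n$ variables with $n{+}k{+}1$ monomials is bounded in
terms of $n$ and $k$ alone.
Bihan and Sottile~\cite{BS07} lowered his bound to
$\frac{e^2+3}{4}2^{\binom{k}{2}}n^k$, and for $n\geq 2$ Wang and Wang~\cite{WW}
recently reduced the constant to $\frac32$.
When the exponents affinely span a sublattice of odd index, Bates, Bihan, and
Sottile~\cite{BaBiSo} proved that all $2^n$ orthants together contain fewer than
 \begin{equation}\label{Eq:old}
   \frac{e^4+3}{4}\,2^{\binom{k}{2}}n^k
 \end{equation}
non-degenerate solutions.
Their proof rests on~\cite[Section~3]{BS07}.
It moves a Gale dual system into general position, forms a sequence of curves from
iterated Jacobians, and applies the Khovanskii--Rolle Theorem to each.
One must then show that these curves are smooth and determine how their branches
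approach the faces of a projective hyperplane arrangement.
The later treatment by Rusek, Shakalli, and Sottile~\cite{RSS} has the same plan.

We give a proof in which these steps are not needed.
It yields the bound
 \begin{equation}\label{Eq:new}
   B(n,k)\ :=\ \prod_{i=0}^{k-1}\bigl(2^i(n-1)+n+3\bigr)\,,
 \end{equation}
which is less than~\eqref{Eq:old} for all $n\geq1$ and $k\geq0$.
It also gives the bounds of~\cite{BaBiSo} for master functions, including those with
real weights.

The idea is to drop one equation and to delete the zeroes of the Jacobian from the set
defined by the others.
What remains is automatically a smooth curve, and each solution lies on its own open arc.
Both ends of every such arc, in whatever orthant, cross one of $2(n{+}3)$
hypersurfaces.
Two of these are level sets of the Jacobian (with its denominators cleared) and the rest
are hyperplanes, so the induction hypothesis counts all the crossings.

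This way of counting is our contribution, and the framework is due to others.
Trading transcendental equations for polynomial ones one at a time, using a small regular
value of the Jacobian, and catching branches at infinity with a hyperplane all belong to
Khovanskii's method~\cite{Kh80,Kh91}; see~\cite{LN} for a recent account.
His bound for polynomials in the variables and $k$ further
monomials~\cite[\S3.12]{Kh91}, quoted in~\cite{LRW}, is a one-orthant relative of our
Lemma~\ref{L:main}.
As reported in~\cite{BS_mixed}, he also observed that~\eqref{Eq:old} can be obtained
from his theory of Pfaff equations by working directly with the intersection of a toric
variety and a linear space.
We work with that intersection too.
Finally, the Jacobian degrees $2^i(n-1)+1$ behind~\eqref{Eq:new} appear
in~\cite[Section~4]{WW}, where they are attributed to Lai, Du, Duan, and Fang.

Section~1 states the results and reduces them to a bound for systems of linear and
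logarithmic equations.
That bound is proved in Section~2.

%
\section{From sparse polynomials to logarithmic equations}
%

Fix integers $n\geq 1$ and $k\geq 0$.
A solution to $N$ smooth equations in $N$ variables is \emph{non-degenerate} if the
differentials of the equations are linearly independent there.
Let $\calW=\{w_0,w_1,\dotsc,w_{n+k}\}\subset\Z^n$, and consider a system
 \begin{equation}\label{Eq:sparse}
   f_1(x)\ =\ \dotsb\ =\ f_n(x)\ =\ 0\,,\qquad x\in(\R^\times)^n\,,
 \end{equation}
in which each $f_i$ is a real linear combination of the monomials $x^w$ for $w\in\calW$.
After dividing by $x^{w_0}$, we may take $w_0=0$.

\begin{theorem}\label{T:sparse}
 If $\calW$ generates a subgroup of odd index in $\Z^n$, then~\eqref{Eq:sparse} has at
 most $B(n,k)$ non-degenerate solutions.
 In particular, it has fewer than $\frac{e^4+3}{4}2^{\binom{k}{2}}n^k$.
\end{theorem}

To deduce the second statement from the first, divide the factor of~\eqref{Eq:new} with
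index $i$ by $2^in$.
The quotient is $\frac{2n+2}{n}\leq 4$ for $i=0$, it is $\frac{3n+1}{2n}\leq 2$ for
$i=1$, and it is less than $1+2^{-i}<\exp(2^{-i})$ for $i\geq 2$.
Hence
\[
   \frac{B(n,k)}{2^{\binom{k}{2}}n^k}\ <\ 8\sqrt{e}\ <\ 14\ <\ \frac{e^4+3}{4}\,.
\]

The same bound holds for master functions.
Let $p_1,\dotsc,p_{n+k}$ be polynomials of degree~1 on $\R^k$ whose hyperplane
arrangement is essential, so that $p=(p_1,\dotsc,p_{n+k})\colon\R^k\to\R^{n+k}$ is
injective.
For $z\in(\R^\times)^{n+k}$ and $\beta=(b_1,\dotsc,b_{n+k})\in\R^{n+k}$, write
$|z|^\beta:=\prod_i|z_i|^{b_i}$.

\begin{theorem}\label{T:master}
 For any $\beta_1,\dotsc,\beta_k\in\R^{n+k}$, the system
 $|p(y)|^{\beta_1}=\dotsb=|p(y)|^{\beta_k}=1$ has at most $B(n,k)$ non-degenerate
 solutions in the complement of the arrangement.
\end{theorem}

Both theorems follow from the next one.
The deduction is the elementary part of Gale duality~\cite{BS_Gale}, and we give it in
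full.

\begin{theorem}\label{T:log}
 Let $\Lambda_1,\dotsc,\Lambda_n$ be polynomials of degree at most $1$ on $\R^{n+k}$,
 and let $\psi_1,\dotsc,\psi_k$ be real linear combinations of
 $\log|z_1|,\dotsc,\log|z_{n+k}|$.
 Then the system
 \begin{equation}\label{Eq:log}
   \psi_1\ =\ \dotsb\ =\ \psi_k\ =\ \Lambda_1\ =\ \dotsb\ =\ \Lambda_n\ =\ 0
 \end{equation}
 has at most $B(n,k)$ non-degenerate solutions in $(\R^\times)^{n+k}$.
\end{theorem}

\begin{proof}[Proof of Theorems~$\ref{T:sparse}$ and~$\ref{T:master}$]
 Define a homomorphism $\Phi\colon(\R^\times)^n\to(\R^\times)^{n+k}$ by
 $\Phi(x):=(x^{w_1},\dotsc,x^{w_{n+k}})$.
 If $q$ is the index of the subgroup generated by $\calW$, then that subgroup contains
 $q\Z^n$, so every $x$ in the kernel of $\Phi$ satisfies $x_1^q=\dotsb=x_n^q=1$.
 As $q$ is odd, $\Phi$ is injective.

 Write $f_i=\Lambda_i\circ\Phi$ with $\Lambda_i$ of degree at most 1.
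 Let $\beta_1,\dotsc,\beta_k$ be a basis of the real linear relations among
 $w_1,\dotsc,w_{n+k}$, and put $\psi_l:=\log|z|^{\beta_l}$.
 In the local coordinates $\log|x_i|$ and $\log|z_i|$, the maps $\Phi$ and
 $\psi=(\psi_1,\dotsc,\psi_k)$ are linear, and the image of the first is the kernel of
 the second.
 Thus if $x$ solves~\eqref{Eq:sparse}, then $\Phi(x)$ solves~\eqref{Eq:log}, and a
 tangent vector at $\Phi(x)$ killed by all the $d\psi_l$ and $d\Lambda_i$ has the form
 $d\Phi(u)$ with $u$ killed by all the $df_i$.
 So $\Phi$ sends non-degenerate solutions to non-degenerate solutions, and
 Theorem~\ref{T:sparse} follows.

 For Theorem~\ref{T:master}, again put $\psi_l:=\log|z|^{\beta_l}$, and let
 $\Lambda_1,\dotsc,\Lambda_n$ define the $k$-dimensional affine subspace $p(\R^k)$.
 The common kernel of the $d\Lambda_i$ is the image of $dp$, so the injection $p$
 likewise sends non-degenerate solutions to non-degenerate solutions of~\eqref{Eq:log}.
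\end{proof}

%
\section{Proof of Theorem~\ref{T:log}}
%

Besides calculus and Sard's theorem for functions on a curve, we use only B\'ezout's
inequality.

\begin{proposition}[{see~\cite[Lemma~11.5.1]{BCR}}]\label{P:Bezout}
 A system of $N$ real polynomials in $N$ variables, of degrees at most
 $d_1,\dotsc,d_N$, has at most $d_1\dotsb d_N$ non-degenerate solutions in $\R^N$.
\end{proposition}

If $\psi_1,\dotsc,\psi_k$ are linearly dependent, then every solution
to~\eqref{Eq:log} is degenerate.
Otherwise, Gaussian elimination and a renumbering of the coordinates bring them to the
form
 \begin{equation}\label{Eq:echelon}
   \psi_l\ =\ \log|z_{n+l}|\ -\ \sum_{i=1}^n a_{l,i}\log|z_i|\,,
   \qquad l=1,\dotsc,k\,.
 \end{equation}
Then $\psi_1,\dotsc,\psi_j$ are defined on
$U_j:=\{z\in\R^{n+k}\mid z_1\dotsb z_{n+j}\neq 0\}$.
For the sake of the induction, we allow the remaining equations to be arbitrary
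polynomials.

\begin{lemma}\label{L:main}
 Let $0\leq j\leq k$ and $m:=n{+}k{-}j$.
 Let $P_1,\dotsc,P_m$ be real polynomials on $\R^{n+k}$ whose degrees are bounded by
 positive integers $d_1,\dotsc,d_m$, and let $D$ be an integer with
 $D\geq n-1+\sum_{i=1}^m(d_i-1)$.
 Then the number of non-degenerate solutions in $U_j$ to
 \begin{equation}\label{Eq:mixed}
   \psi_1\ =\ \dotsb\ =\ \psi_j\ =\ P_1\ =\ \dotsb\ =\ P_m\ =\ 0
 \end{equation}
 is at most
\[
   d_1\dotsb d_m\,\prod_{i=0}^{j-1}\bigl(2^iD+n+3\bigr)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:log}$]
 Apply Lemma~\ref{L:main} with $j=k$, $P_i=\Lambda_i$, $d_i=1$, and $D=n-1$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:main}$]
 We use induction on $j$.
 The case $j=0$ is Proposition~\ref{P:Bezout}.
 Let $j\geq 1$, and let $S\subset U_j$ be any finite set of non-degenerate solutions
 to~\eqref{Eq:mixed}.
 Writing $\Jac$ for the Jacobian determinant, set
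\[
   J\ :=\ z_1\dotsb z_{n+j}\cdot\Jac(\psi_1,\dotsc,\psi_j,\,P_1,\dotsc,P_m)\,.
\]
 This is a polynomial: multiplying the $i$th column of the Jacobian matrix by $z_i$ for
 each $i\leq n{+}j$ makes the rows of $\psi_1,\dotsc,\psi_j$ constant.
 These $j$ rows vanish outside the multiplied columns, so each non-zero term of the
 determinant uses exactly $n$ multiplied columns in the rows of $P_1,\dotsc,P_m$.
 Therefore
\[
   \deg J\ \leq\ n+\sum_{i=1}^m(d_i-1)\ \leq\ D+1\,.
\]

 Now drop the equation $\psi_j=0$ and delete the zeroes of $J$, to obtain
\[
   C\ :=\ \{z\in U_j\mid \psi_1=\dotsb=\psi_{j-1}=P_1=\dotsb=P_m=0,\ \ J\neq 0\}\,.
\]
 By the inverse function theorem, $C$ is a smooth curve on which $\psi_j$ has no critical
 point.
 Each component of $C$ is thus an open arc along which $\psi_j$ is strictly monotone.
 The points of $S$ are zeroes of $\psi_j$ on $C$, so they lie on different components,
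 and each divides its component into two \emph{half-arcs}.
 These $2|S|$ half-arcs are disjoint, and none lies in a compact subset of $C$.

 The linear forms that are bounded on a given unbounded subset of $\R^{n+k}$ make up a
 proper subspace of the dual space.
 As there are finitely many half-arcs, some linear form $\lambda$ is unbounded on every
 unbounded half-arc.
 We claim that on each half-arc at least one of the $n{+}3$ functions
 \begin{equation}\label{Eq:list}
   \frac{1}{J}\,,\quad \frac{1}{z_1}\,,\ \dotsc\,,\ \frac{1}{z_n}\,,\quad
   \frac{1}{z_{n+j}}\,,\quad \lambda
 \end{equation}
 is unbounded.
 If not, the half-arc is bounded, and on it $J,z_1,\dotsc,z_n$, and $z_{n+j}$ are bounded
 away from zero.
 So are $z_{n+1},\dotsc,z_{n+j-1}$, by~\eqref{Eq:echelon} and the equations
 $\psi_1=\dotsb=\psi_{j-1}=0$.
 The closure of the half-arc in $\R^{n+k}$ is then a compact subset of $C$, which is
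 impossible.

 By Sard's theorem there is an $R>0$, exceeding the absolute values of the
 functions~\eqref{Eq:list} on $S$, such that $R$ and $-R$ are regular values of all their
 restrictions to $C$.
 By the claim and the intermediate value theorem, each half-arc contains a point where one
 of these functions equals $R$ or $-R$.
 This point is a simple zero of $Q|_C$, where $Q$ is one of the polynomials
\[
   J\pm\tfrac1R\,,\quad z_1\pm\tfrac1R\,,\ \dotsc\,,\ z_n\pm\tfrac1R\,,\quad
   z_{n+j}\pm\tfrac1R\,,\quad \lambda\pm R\,.
\]
 It is therefore a non-degenerate solution in $U_j\subset U_{j-1}$ to
\[
   \psi_1\ =\ \dotsb\ =\ \psi_{j-1}\ =\ P_1\ =\ \dotsb\ =\ P_m\ =\ Q\ =\ 0\,.
\]
 Take $d_{m+1}=D+1$ for the first two choices of $Q$, and $d_{m+1}=1$ for the other
 $2(n{+}2)$.
 In each case $d_{m+1}-1\leq D$, so the induction hypothesis applies with $2D$ in place
 of $D$.
 Summing over the choices of $Q$ gives
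\[
   2|S|\ \leq\ \bigl(2(D+1)+2(n+2)\bigr)\, d_1\dotsb d_m
       \prod_{i=0}^{j-2}\bigl(2^{i+1}D+n+3\bigr)\,,
\]
 and the right side is twice the asserted bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaBiSo}
D.~J. Bates, F.~Bihan, and F.~Sottile,
\emph{Bounds on the number of real solutions to polynomial equations},
Int. Math. Res. Not. IMRN (2007); arXiv:0706.4134.

\bibitem{BS07}
F.~Bihan and F.~Sottile,
\emph{New fewnomial upper bounds from Gale dual polynomial systems},
Mosc. Math. J. \textbf{7} (2007), no.~3, 387--407.

\bibitem{BS_Gale}
F.~Bihan and F.~Sottile,
\emph{Gale duality for complete intersections},
Ann. Inst. Fourier \textbf{58} (2008); arXiv:0706.3745.

\bibitem{BS_mixed}
F.~Bihan and F.~Sottile,
\emph{Fewnomial bounds for completely mixed polynomial systems},
arXiv:0905.4543, 2009.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy,
\emph{Real algebraic geometry},
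Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem{Kh80}
A.~G. Khovanskii,
\emph{A class of systems of transcendental equations},
Dokl. Akad. Nauk SSSR \textbf{255} (1980), no.~4, 804--807.

\bibitem{Kh91}
A.~G. Khovanskii,
\emph{Fewnomials},
Transl. Math. Monogr., vol.~88, Amer. Math. Soc., 1991.

\bibitem{LRW}
T.-Y. Li, J.~M. Rojas, and X.~Wang,
\emph{Counting real connected components of trinomial curve intersections and
$m$-nomial hypersurfaces},
Discrete Comput. Geom. \textbf{30} (2003); arXiv:math/0212178.

\bibitem{LN}
M.~Lotz and A.~Natarajan,
\emph{Khovanskii's B\'ezout-type theorem for Pfaffian functions: a self-contained
proof, and applications},
arXiv:2607.29267, 2026.

\bibitem{RSS}
K.~Rusek, J.~Shakalli, and F.~Sottile,
\emph{Dense fewnomials},
arXiv:1010.2962, 2010.

\bibitem{WW}
M.~Wang and J.~Wang,
\emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp
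bivariate five-monomial bound},
arXiv:2612.11382, 2026.

\end{thebibliography}

\end{document}
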